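# Weak but not strong solutions of stochastic differential equations for infinite particle systems of jump type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite-dimensional stochastic differential equations (ISDEs) for reversible systems of interacting particles with jumps. The main theorem of Esaki and Tanemura states that, under tail triviality and the condition (IFC), the labeled Dirichlet form process is the unique strong solution of its ISDE. We give a short proof that this process solves the ISDE. We then show that the rest of the theorem is false: there is a system satisfying all its hypotheses for which both strong existence and pathwise uniqueness fail.

## 1 Introduction

Consider infinitely many particles in $\mathbb R^d$, where a particle at $x$ in the configuration $\xi$ jumps to $y$ at rate $c(x,y,\xi)$. For rates reversible with respect to a random point field $\mu$, Esaki [E] constructed the unlabeled process $\Xi$ by Dirichlet form theory. Esaki and Tanemura [ET] showed that the labeled process $\mathbf X=(X^j)_{j\in\mathbb N}$ solves an ISDE driven by Poisson random measures $\mathbf N=(N^j)_{j\in\mathbb N}$. Their main theorem [ET, Theorem 3.15] asserts that $\mathbf X$ is a strong solution, unique in a natural class, provided that $\mu$ is tail trivial and the equations for finitely many particles are uniquely solvable.

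**That theorem is false as stated, so it cannot be given a simpler proof.** We prove its true part by a shorter route and disprove the remainder.

The true part is the ISDE representation (Theorem 3.1). The proof in [ET] follows Osada [O]: it builds a Dirichlet form for each number of tagged particles and proves that the resulting processes are consistent. The recent work [SO] on diffusions also uses such forms. We use only the unlabeled form. By time reversal, a function of a linear statistic of $\Xi$ is the sum of its jumps, and near an isolated particle such a function equals the position of that particle. The first step rests on the Lyons–Zheng decomposition [LZ] and is known in spirit from [CFKZ, H].

The counterexample (Theorem 3.2) has bounded rates. The rates in $[2^k,2^{k+1})$ depend on the sum, modulo 1, of the positions in the next dyadic interval. Since about $2^k$ particles feel this dependence, a disagreement between two solutions moves one interval inward in a time of order $2^{-k}$. These times are summable, so disagreement arrives from infinity in finite time.

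The example is modeled on Tsirelson's equation [T, Y]. Testing measurability by resampling the noise is familiar from noise sensitivity [BKS] and endogeny [AB]. The closest example we know is that of Ganguly and Ramanan [GR, Appendix A], who obtain several strong solutions for a system with bounded rates on a graph of unbounded degree. Here the system must also be reversible and tail trivial, and no stationary strong solution exists.

We do not decide strong solvability for the particular models of [ET, Section 3.4]. We also make no claim about the results on Brownian particles in [OT].

Section 2 fixes the setting, and Section 3 states the results and defines the example. Section 4 contains the main proofs. Section 5 checks that the example satisfies the hypotheses of [ET].

## 2 Preliminaries

Let $S\subset\mathbb R^d$ be the closure of its interior, and let $\mathfrak M$ be the space of locally finite configurations on $S$ with the vague topology. Write $\xi^{xy}=\xi-\delta_x+\delta_y$ and $\langle\varphi,\xi\rangle=\int\varphi\,d\xi$.

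Let $\mu$ be a probability measure on $\mathfrak M$ with correlation functions $\rho^n$, reduced Palm measures $\mu_{\mathbf x}$, and Campbell measures $\mu^{[n]}(d\mathbf x\,d\eta)=\rho^n(\mathbf x)\mu_{\mathbf x}(d\eta)d\mathbf x$. Let $p\ge0$ be a symmetric measurable function on $S\times S$. The standing assumptions are those of [ET]:

- **(p)** $p(x,y)\le C|x-y|^{-d-\gamma}$ for $|x-y|\le1$, and $p(x,y)\le C|x-y|^{-d-\alpha}$ for $|x-y|>1$, where $0<\gamma<2$ and $\alpha>0$.
- **(A.2)** $\rho^1$ is locally integrable and $\rho^1(x)=O(|x|^\kappa)$ at infinity, for some $0\le\kappa<\alpha$.
- **(EQ)** For each $n$ and almost all $\mathbf x,\mathbf y\in S^n$, $\rho^n(\mathbf x)>0$ and $\mu_{\mathbf x}$ is equivalent to $\mu_{\mathbf y}$.

For $x\in\xi$ and $y\in S$ put
$$c(x,y,\xi)=\frac12p(x,y)\Big(1+\frac{\rho^1(y)}{\rho^1(x)}\frac{d\mu_y}{d\mu_x}(\xi-\delta_x)\Big),$$
and put $c=0$ otherwise. On smooth local functions in $L^2(\mu)$ of finite energy, consider the form
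$$\mathcal E(f,f)=\frac12\int\mu(d\xi)\int\xi(dx)\int_S p(x,y)\big(f(\xi^{xy})-f(\xi)\big)^2dy .$$

Let $J(d\xi\,d\xi')$ be the image of $\mu(d\xi)\xi(dx)c(x,y,\xi)dy$ under $\xi'=\xi^{xy}$. By the definition of $c$, it is the symmetrization of the measure obtained with $p$ in place of $c$. Hence
$$\mathcal E(f,f)=\frac12\int\big(f(\xi')-f(\xi)\big)^2dJ. \tag{2.1}$$
By (p) and (A.2), for every compact $Q$,
$$\int \mathbf 1(x\in Q\text{ or }y\in Q)\,(1\wedge|x-y|^2)\,dJ<\infty. \tag{2.2}$$

Both marginals of $J$ are absolutely continuous with respect to $\mu$. So if $f_i\to f$ in $L^2(\mu)$, then $f_i(\xi')-f_i(\xi)\to f(\xi')-f(\xi)$ $J$-a.e. along a subsequence. It follows that the form is closable and that (2.1) holds on the domain $\mathcal D$ of its closure.

As in [ET], the starting point is the $\mu$-reversible Hunt process $(\Xi,\mathbb P_\xi)$ of the quasi-regular Dirichlet form $(\mathcal E,\mathcal D)$; see [E]. We use three textbook facts.

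- **(F1)** By (2.1) and the uniqueness of the Beurling–Deny decomposition, $\Xi$ is conservative and all its jumps have the form $\xi\to\xi^{xy}$, with compensator $\Xi_{s-}(dx)c(x,y,\Xi_{s-})dy\,ds$. For $f\in\mathcal D$, the martingale part $M^f$ of $f(\Xi)$ satisfies $\mathbb E_\mu(M^f_t)^2=2t\,\mathcal E(f,f)$. It is purely discontinuous and, for continuous $f$, has the same jumps as $f(\Xi)$ [CF, Chapter 4].
- **(F2)** A Borel set has zero capacity if each of its compact subsets is $\mathbb P_\mu$-a.s. never hit [CF, Chapters 1 and 3].
- **(F3)** An adapted point process with at most one atom at each time and deterministic compensator $ds\otimes\nu$ is a Poisson random measure for the given filtration [JS, Theorem II.4.8].

Let $W_{\rm SIN}$ be the set of càdlàg paths with the following two properties. Their values and left limits are infinite configurations without multiple points. They can be written as $\Xi_t=\sum_j\delta_{X^j_t}$ with càdlàg $X^j:[0,\infty)\to S$, no two of which jump at the same time. Given a labeling $\mathfrak l$ of the initial configuration, this determines the labeled process $\mathbf X$.

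The remaining conditions of [ET] are as follows.

- **(SIN)** $\Xi\in W_{\rm SIN}$ a.s. For the Hunt process, this is required under $\mathbb P_\xi$ for quasi-every $\xi$.
- **(NBJ)** Almost surely, only finitely many particles visit a bounded set in bounded time.
- **(AC)** The law of $\Xi_t$ is absolutely continuous with respect to $\mu$ for each $t>0$.
- **(TT)** The tail $\sigma$-field of $\mathfrak M$ is $\mu$-trivial.
- **(A.1.$n$)** The analogue of $\mathcal E$ on $L^2(\mu^{[n]})$, in which both tagged and untagged points jump, is closable.
- **(A.2.$n$)** For a.e. $\mathbf x\in S^n$, the first correlation function of $\mu_{\mathbf x}$ is $O(|y|^\kappa)$.

For $n=0$, the last two conditions refer to $\mu$ itself.

## 3 Statement of results

### 3.1 ISDE representation

Let $N^j$, $j\in\mathbb N$, be independent $\{\mathcal F_t\}$-Poisson random measures on $[0,\infty)\times\mathbb R^d\times[0,\infty)$ with intensity $ds\,du\,dr$. The equation, for an adapted process $\mathbf X$ with $\Xi=\sum_j\delta_{X^j}$, is
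$$X^j_t=X^j_0+\lim_{\varepsilon\downarrow0}\int_0^t\!\int_{|u|>\varepsilon}\int_0^\infty u\,\mathbf 1\big(r\le c(X^j_{s-},X^j_{s-}+u,\Xi_{s-})\big)N^j(ds\,du\,dr). \tag{ISDE}$$
The limit is in probability, locally uniformly in $t$. It is left implicit in [ET], and is superfluous when the jumps are absolutely summable. We call a solution *stationary* if $\Xi_t$ has law $\mu$ for every $t$.

**Theorem 3.1.** *Suppose that $\Xi$ satisfies (SIN). Then an extension of the probability space carries $\mathbf N$ such that, under $\mathbb P_\mu$, the pair $(\mathbf X,\mathbf N)$ is a stationary solution of (ISDE). It satisfies (AC) and (NBJ), and $\sum_{s\le t}|\Delta X^j_s|^2<\infty$ a.s.*

Conditioning on $\mathbf X_0$ gives a solution from $\mu\circ\mathfrak l^{-1}$-almost every starting point, with $\varepsilon$ running through a fixed sequence. This is [ET, Theorem 3.4], without the hypotheses (A.1.$n$) and (A.2.$n$) for $n\ge1$.

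The definition of a weak solution in [ET] also asks that $\sum_{s\le t}1\wedge|\Delta X^j_s|^2$ be integrable. This is not part of their Theorem 3.4, and we do not prove it in general. It is immediate in the example below.

### 3.2 Failure of strong existence and uniqueness

A solution satisfies **(IFC)** if the following holds for each $m$. With $\mathbf X^{m*}=(X^j)_{j>m}$ regarded as given, the first $m$ equations have a unique solution, and it is a non-anticipating function of the starting point, $N^1,\dots,N^m$ and $\mathbf X^{m*}$.

We call a solution *strong* if $\mathbf X$ is a.s. a measurable function of $(\mathbf X_0,\mathbf N)$. A solution that is strong in the sense of [ET] for almost every starting point has this property, because the conditional law of $\mathbf X$ given $(\mathbf X_0,\mathbf N)$ is then a point mass.

Theorem 3.15 of [ET] assumes (A.1.$n$) and (A.2.$n$) for all $n\ge0$, together with (SIN), (TT) and (IFC). It concludes that the solution of Theorem 3.1 is strong, and is unique among solutions satisfying (IFC), (AC), (SIN) and (NBJ).

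**Theorem 3.2.** *Let $S=\mathbb R$ and $p(x,y)=e^{-|x-y|}$, and let $\mu$ be the measure defined in Section 3.3.*

*(i) The standing assumptions hold, as do (TT) and (A.1.$n$), (A.2.$n$) for all $n\ge0$. The measure $\mu$ is quasi-Gibbs with zero potentials. The Hunt process $\Xi$ exists and satisfies (SIN), and every solution of (ISDE) satisfies (IFC).*

*(ii) No stationary solution of (ISDE) is strong.*

*(iii) There are two stationary solutions with the same $\mathbf X_0$ and $\mathbf N$ that satisfy (IFC), (AC), (SIN) and (NBJ), and differ with positive probability.*

Thus Theorem 3.15 and Corollary 3.16(ii) of [ET] fail. So does their Theorem 3.17(iv), since the tail decomposition of this $\mu$ is trivial.

**Remark.** In [ET], Theorem 3.15 is deduced from Proposition 4.20, for whose proof the reader is referred to the Brownian argument of [OT]. Condition (IFC) makes $\mathbf X$ measurable with respect to $\bigcap_m\sigma(\mathbf X_0,\mathbf N,\mathbf X^{m*})$. Triviality of a tail $\sigma$-field that does not involve $\mathbf N$ need not reduce this intersection to $\sigma(\mathbf X_0,\mathbf N)$; see [vW, Y].

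For instance, let $s_j$ be independent fair signs and put $n_j=s_js_{j+1}$. The sequence $(s_j)$ is tail trivial, and is determined by $(n_j)$ together with any one of its tails. Yet $s_1$ is independent of $(n_j)$.

### 3.3 The example

For $k\ge1$ let $B_k=[2^k,2^{k+1})$, and let $\xi_k$ be the restriction of $\xi$ to $B_k$. Define
$$\theta_k(\xi)=\sum_{x\in\xi_k}x\ \bmod 1\ \in[0,1),\qquad h_k(\xi)=\lfloor2^k\theta_k(\xi)\rfloor .$$
With $z_0=\int_0^1e^{\cos2\pi s}ds\in[1,e]$, put
$$w_k(\xi)=z_0^{-1}\exp\cos\big(2\pi\,2^k(1+h_{k+1})\,\theta_k\big)\quad\text{if }\xi_k\ne0,$$
and $w_k=1$ if $\xi_k=0$. Put $w_0=1$. Then $e^{-2}\le w_k\le e$.

Let $\Pi$ be the Poisson law of intensity 1. Under $\Pi$ the $\xi_k$ are independent, and $\theta_k$ is uniform given $\xi_k\neq0$. The period of the cosine divides $2^{-k}$, so
$$E^\Pi[w_k\mid h_k,h_{k+1}]=1 .$$
We can therefore define $\mu$ in three steps.

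1. Draw $h_1,h_2,\dots$ independently, each with its law under $\Pi$.
2. Given these, draw the $\xi_k$ independently, with laws $w_k\,\Pi(d\xi_k\mid h_k)$.
3. Add an independent Poisson configuration on $(-\infty,2)$.

By construction, the law of $\xi_k$ has density at most $e$ with respect to its Poisson law. Also, given the configuration on $[2^{n+1},\infty)$, the conditional law of the rest is $w_1\cdots w_n\,\Pi$. Mecke's formula for $\Pi$ therefore gives
$$\mu^{[1]}(dx\,d\eta)=\lambda(x,\eta)\,dx\,\mu(d\eta),\qquad \lambda(x,\eta)=\frac{(w_{k-1}w_k)(\eta+\delta_x)}{(w_{k-1}w_k)(\eta)}\quad(x\in B_k), \tag{3.1}$$
with $\lambda=1$ for $x<2$. For $K=e^6$ we have $K^{-1}\le\lambda\le K$. Consequently $\rho^1\le K$ and, for $x\in\xi$,
$$c(x,y,\xi)=\frac{p(x,y)}2\Big(1+\frac{\lambda(y,\xi-\delta_x)}{\lambda(x,\xi-\delta_x)}\Big),\qquad \frac p2\le c\le K^2p. \tag{3.2}$$
We use this version of $c$ throughout. Changing it on a null set does not affect stationary solutions.

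## 4 Proofs of Theorems

### 4.1 Proof of Theorem 3.1

We work under $\mathbb P_\mu$. If $\Xi$ jumps from $\xi$ to $\xi^{xy}$ at time $s$, write $u_s=y-x$.

**Lemma 4.1.** *Let $f(\xi)=g(\langle\varphi,\xi\rangle)$, where $\varphi\in C_c^\infty(\mathbb R^d)$ and $g$ is smooth with $g$ and $g'$ bounded. Put*
$$\Sigma^\varepsilon_t=\sum_{s\le t}\Delta f(\Xi_s)\mathbf 1(|u_s|>\varepsilon),\qquad Z^{f,\varepsilon}_t=f(\Xi_t)-f(\Xi_0)-\Sigma^\varepsilon_t .$$
*Then $\sup_{t\le T}|Z^{f,\varepsilon}_t|\to0$ in $L^2$ as $\varepsilon\downarrow0$, for every $T$. This does not require (SIN).*

*Proof.* By (2.2), $f\in\mathcal D$ and $\Sigma^\varepsilon$ has integrable variation. By (F1),
$$M^f_t=\Sigma^\varepsilon_t-\int_0^tb_\varepsilon(\Xi_s)ds+R^\varepsilon_t,$$
where the integral is the compensator of $\Sigma^\varepsilon$, and $R^\varepsilon$ is a martingale with
$$\mathbb E_\mu(R^\varepsilon_T)^2=T\int_{|x-y|\le\varepsilon}\big(f(\xi')-f(\xi)\big)^2dJ\longrightarrow0 .$$

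Time reversal $r_T$ on $[0,T]$ preserves $\mathbb P_\mu$. For a process $Y$ put $Y^*_t=(Y_T-Y_{T-t})\circ r_T$. For each $t\le T$ we have the Lyons–Zheng identity
$$f(\Xi_t)-f(\Xi_0)=\tfrac12\big(M^f_t-(M^f)^*_t\big)\quad\text{a.s.}$$
Indeed, for $f$ in the domain of the generator $L$ it follows at once from $M^f_t=f(\Xi_t)-f(\Xi_0)-\int_0^tLf(\Xi_s)ds$. It extends to $\mathcal D$ because $\mathbb E_\mu(M^f_t)^2=2t\mathcal E(f,f)$.

The operation $*$ changes the sign of $\Sigma^\varepsilon$ and fixes the time integral. Therefore
$$Z^{f,\varepsilon}_t=\tfrac12\big(R^\varepsilon_t-(R^\varepsilon)^*_t\big)\quad\text{a.s.}$$
Apply this at $T$ and at the rational times before $T$. Right continuity and Doob's inequality give $\|\sup_{t\le T}|Z^{f,\varepsilon}_t|\|_2\le3\|R^\varepsilon_T\|_2$. ∎

**Lemma 4.2.** *Almost surely, $\Xi_{t-}=\sum_j\delta_{X^j_{t-}}$ for all $t>0$. Thus the jumps of $\Xi$ are exactly those of the particles. Moreover, (NBJ) holds.*

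*Proof.* Fatou's lemma gives $\sum_j\delta_{X^j_{t-}}\le\Xi_{t-}$. Each side is obtained from $\Xi_t$ by moving at most one point, by (SIN) and (F1) respectively. So the two sides are equal.

Suppose that distinct particles $j_n$ lie in a compact set $Q$ at bounded times $t_n$. We may assume that $t_n$ converges to $t$ from one side, and we write $t\pm$ for the corresponding limit. Take a continuous $\psi\ge0$ with compact support and $\psi=1$ on $Q$. The set $I=\{i:\psi(X^i_{t\pm})>0\}$ is finite, so for large $n$
$$\langle\psi,\Xi_{t_n}\rangle\ge1+\sum_{i\in I}\psi(X^i_{t_n}).$$
The left side tends to $\langle\psi,\Xi_{t\pm}\rangle$ and the right side to $1+\langle\psi,\Xi_{t\pm}\rangle$, a contradiction. ∎

*Proof of Theorem 3.1.* We first show that each particle is the sum of its jumps.

For each ball $B(z,\delta)$ with rational center and radius, choose a smooth $\varphi:\mathbb R^d\to\mathbb R^d$ that equals the identity on $B(z,\delta)$ and vanishes outside $B(z,2\delta)$. Truncate the coordinates of $\langle\varphi,\xi\rangle$ smoothly outside the range of $\varphi$. This gives a countable family of $\mathbb R^d$-valued functions $f$ whose coordinates are as in Lemma 4.1. We have $f(\Xi_t)=X^j_t$ whenever $X^j_t\in B(z,\delta)$ and no other particle lies in $\overline{B(z,2\delta)}$.

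The configurations $\Xi_t$ and $\Xi_{t-}$ have no multiple points, and $\xi\mapsto\xi(Q)$ is upper semicontinuous for compact $Q$. Hence on each side of each time $t$ there is an open interval, with endpoint $t$, on which $X^j=f(\Xi)$ for one $f$ in the family. By compactness, finitely many random points cut $[0,T]$ into open intervals $I_1,\dots,I_n$ such that $X^j=f_i(\Xi)$ on $I_i$.

Put
$$Z^{j,\varepsilon}_t=X^j_t-X^j_0-\sum_{s\le t}\Delta X^j_s\mathbf 1(|\Delta X^j_s|>\varepsilon).$$
By Lemma 4.2, this process has the same increments as $Z^{f_i,\varepsilon}$ within $I_i$. Its jumps at the cut points have size at most $\varepsilon$. Therefore
$$\sup_{t\le T}|Z^{j,\varepsilon}_t|\le n\varepsilon+2\sum_{i=1}^n\sup_{t\le T}|Z^{f_i,\varepsilon}_t| .$$
Here $n$ and the $f_i$ do not depend on $\varepsilon$, and the family is countable. By Lemma 4.1, the right side tends to zero in probability. The same partition and (2.2) give $\sum_{s\le T}|\Delta X^j_s|^2<\infty$.

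It remains to construct $\mathbf N$, which we do by the usual inversion of thinning [BM]. By (F1) and Lemma 4.2, the jump measure of $X^j$ has compensator $c^j_s(u)\,du\,ds$, where $c^j_s(u)=c(X^j_{s-},X^j_{s-}+u,\Xi_{s-})$. Attach to each jump an independent uniform variable $V_s\in[0,1]$, revealed at the time of that jump. Take independent Poisson random measures $\hat N^j$ with Lebesgue intensity, and set
$$N^j=\sum_{s:\,\Delta X^j_s\ne0}\delta_{(s,\ \Delta X^j_s,\ V_sc^j_s(\Delta X^j_s))}+\mathbf 1\big(r>c^j_s(u)\big)\hat N^j .$$
The compensators of the two terms are Lebesgue measure on $\{r\le c^j_s(u)\}$ and on its complement. No two atoms of the whole family occur at the same time. By (F3), with $j$ treated as part of the mark, the $N^j$ are independent Poisson random measures.

The integral over $|u|>\varepsilon$ in (ISDE) is now the sum of the jumps of $X^j$ larger than $\varepsilon$, so (ISDE) holds. Stationarity and (AC) follow from the invariance of $\mu$. ∎

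### 4.2 Proof of Theorem 3.2 (ii) and (iii)

We now work in the example. Below, $C,b,b'$ are positive absolute constants, and $C$ may change from line to line. Let $\partial_k$ be the set of points within distance 1 of an endpoint of $B_k$.

**Lemma 4.3.** *Let $x\in\xi$ and $x'\in\xi'$ lie in $B_k\setminus\partial_k$, and suppose that $h_{k+1}(\xi)\ne h_{k+1}(\xi')$. Then*
$$\int_{-1/2}^{1/2}|c(x,x+u,\xi)-c(x',x'+u,\xi')|\,du\ge b .$$

*Proof.* Let $R(u)=\lambda(x+u,\xi-\delta_x)/\lambda(x,\xi-\delta_x)$ and $\nu=2^k(1+h_{k+1}(\xi))$. Define $R'$ and $\nu'$ likewise from $(x',\xi')$.

Moving $x$ to $x+u$ adds $u$ to $\theta_k$ modulo 1, and affects $w_{k-1}$ only through $h_k$. By (3.1),
$$\log R(u)=\cos\big(2\pi\nu(\theta_k+u)\big)+\sigma(\theta_k+u),$$
where $\sigma$ is 1-periodic and constant on each interval $[i2^{-k},(i+1)2^{-k})$. The function $\log R'$ has the same form.

Since $\nu$ is a positive multiple of $2^k$, every translate of such a step function has zero Fourier coefficient at frequency $\nu$. Since $\nu'\ne\nu$, so does the cosine in $\log R'$. Hence
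$$\int_{-1/2}^{1/2}|\log R-\log R'|\,du\ge\Big|\int_{-1/2}^{1/2}(\log R-\log R')e^{-2\pi i\nu u}du\Big|=\frac12 .$$
As $R,R'\ge K^{-2}$, the lemma follows from (3.2) with $b=e^{-1/2}/(4K^2)$. ∎

*Proof of (ii).* Suppose that $\mathbf X=F(\mathbf X_0,\mathbf N)$ is a stationary solution. The future of $\mathbf N$ is independent of $\mathcal F_t$, so $\mathbf X_t$ is a.s. a function of $\mathbf X_0$ and of $\mathbf N$ up to time $t$.

Fix $m$. Let $\mathbf N'$ agree with $\mathbf N$ for $j\le m$ and be an independent copy for $j>m$. Put $\mathbf X'=F(\mathbf X_0,\mathbf N')$. Both processes are stationary solutions for the filtration generated by $\mathbf X_0$, $\mathbf N$ and $\mathbf N'$.

Write $\|\cdot\|$ for the distance to $\mathbb Z$, and define
$$D_k(t)=\theta_k(\Xi_t)-\theta_k(\Xi'_t)\ \bmod 1,\qquad A_k(t)=\{\|D_k(t)\|>2^{-k}\}.$$
On $A_k(t)$ we have $h_k(\Xi_t)\ne h_k(\Xi'_t)$.

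By (3.2) and stationarity, the expected number of jumps that start or end in $B_k$ during $[0,1]$ is finite. So $D_k$ is a step function. Let $n_k^+$ and $n_k^-$ count its entries into and exits from $\{\|\cdot\|>2^{-k}\}$ during $[0,1]$. Clearly
$$n_k^+\le n_k^-+1. \tag{4.1}$$

*Step 1: there are few exits.* An exit occurs at an atom $(s,u,r)$ of some $N^j$ or $N'^j$ with $r\le K^2e^{-|u|}$. Only the particles with label $j$ move at that time.

The expected number of jumps into or out of $B_k$, in the two systems together, is at most
$$4K^3\int_{B_k}\int_{B_k^c}e^{-|x-y|}dy\,dx\le C.$$
At any other exit, $X^j_{s-}$ or $X'^j_{s-}$ lies in $B_k$, and $D_k$ changes by $\pm u$. This forces $\|D_k(s-)\pm u\|\le2^{-k}$. Since $\sum_{n\in\mathbb Z}e^{-|u+n|}\le3$, such atoms occur at rate at most
$$C2^{-k}\big(\Xi_s(B_k)+\Xi'_s(B_k)\big),$$
whose mean is at most $C$. Thus $\mathbb E\,n_k^-\le C$, and (4.1) gives
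$$\mathbb E\,n_k^+\le C. \tag{4.2}$$

*Step 2: the entry rate is large.* Call $j$ *good* at time $s$ if $X^j_s\in B_k\setminus\partial_k$ and $X'^j_s\notin\partial_k$. The number of good labels is at least $2^{k-1}-H_k(s)$, where
$$H_k(s)=\big(2^{k-1}-\Xi_s(B_k)\big)^++\Xi_s(\partial_k)+\Xi'_s(\partial_k).$$
The law of $\xi_k$ has density at most $e$ with respect to its Poisson law. So Chebyshev's inequality gives $\mathbb P(\Xi_s(B_k)<2^{k-1})\le4e\,2^{-k}$. Together with $\rho^1\le K$, this yields $\mathbb EH_k(s)\le C$.

On $A_k(s-)^c$, any change of $D_k$ by $\pm u$ with $2^{1-k}<|u|\le\frac12$ is an entry. A good label $j$ produces such changes in two ways.

- If $j>m$ or $X'^j\notin B_k$, every jump of $X^j$ with such a $u$ changes $D_k$ by $u$. These jumps have rate density at least $\frac12e^{-|u|}$.
- If $j\le m$ and $X'^j\in B_k$, an atom of $N^j$ whose mark $r$ lies between the two rates moves exactly one of $X^j$ and $X'^j$. On $A_{k+1}(s-)$, Lemma 4.3 shows that such atoms, with $u$ in the stated range, have total rate at least $b-C2^{-k}$.

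Hence there is an absolute $k_0$ such that, for $k\ge k_0$, each of the two rates is at least $b'$. The total entry rate is therefore bounded below by each of
$$b'\big(2^{k-1}\mathbf 1_{A_{k+1}\setminus A_k}-H_k\big)\qquad\text{and}\qquad b'\big(2^{k-1}\mathbf 1_{A_k^c}-H_k-m\big).$$
The second bound uses only the labels $j>m$. Integrating and using (4.2), we obtain
$$\int_0^1\mathbb P\big(A_{k+1}(t)\setminus A_k(t)\big)dt\le C2^{-k},\qquad\int_0^1\mathbb P\big(A_k(t)^c\big)dt\le(C+2m)2^{-k}. \tag{4.3}$$

*Step 3: the contradiction.* For $l>k\ge k_0$ we have
$$A_k^c\subset A_l^c\cup\bigcup_{i=k}^{l-1}(A_{i+1}\setminus A_i).$$
Apply (4.3) and let $l\to\infty$ with $m$ fixed. This gives $\int_0^1\mathbb P(A_k(t)^c)dt\le C2^{-k}$, with $C$ independent of $m$. We can thus fix $k$ so that
$$\int_0^1\mathbb P(A_k(t))\,dt\ge\frac12\qquad\text{for every }m. \tag{4.4}$$

On the other hand, $\theta_k(\Xi_t)$ is a bounded function of $(\mathbf X_0,\mathbf N)$. It has the same conditional expectation $\Theta_m$ given $(\mathbf X_0,N^1,\dots,N^m)$ as $\theta_k(\Xi'_t)$. By martingale convergence,
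$$\mathbb E\|D_k(t)\|\le2\,\mathbb E|\theta_k(\Xi_t)-\Theta_m|\longrightarrow0\qquad(m\to\infty).$$
So $\mathbb P(A_k(t))\to0$ for every $t$. By dominated convergence, this contradicts (4.4). ∎

*Proof of (iii).* By (i), proved in Section 5, Theorem 3.1 provides a stationary solution satisfying the four conditions. Following Yamada and Watanabe (see [K]), take two copies of it that are conditionally independent given $(\mathbf X_0,\mathbf N)$.

The conditional law of either copy up to time $t$ depends on $\mathbf N$ only up to time $t$. So $\mathbf N$ remains Poisson for the joint filtration, and both copies are solutions satisfying the four conditions. If they were a.s. equal, the conditional law would be a point mass, contrary to (ii). ∎

## 5 Verification of the assumptions

This section proves Theorem 3.2(i). Condition (p) is clear.

### 5.1 Conditions on $\mu$

Iterating (3.1) shows that $\mu^{[n]}$ has a density between $K^{-n}$ and $K^n$ with respect to $d\mathbf x\otimes\mu$. So $K^{-n}\le\rho^n\le K^n$, and $d\mu_{\mathbf x}/d\mu$ lies between $K^{-2n}$ and $K^{2n}$. This gives (EQ), and (A.2.$n$) with $\kappa=0$.

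By (3.1), deleting a point, or adding a point with an absolutely continuous law, preserves absolute continuity with respect to $\mu$. Hence both marginals of the jump measure of the $n$-tagged form are absolutely continuous with respect to $\mu^{[n]}$. The argument following (2.2) then gives (A.1.$n$).

The conditional densities $w_1\cdots w_n$ are bounded above and away from zero. So the conditional law in a bounded interval, given the outside configuration and the number of points inside, is comparable to the uniform law. This is the quasi-Gibbs property with zero potentials.

Each $\xi_k$ is a function of $h_k$, $h_{k+1}$ and its own independent uniform variable. The Poisson part on $(-\infty,2)$ is independent over unit intervals. Kolmogorov's zero–one law gives (TT).

Finally, [E, Theorem 2.1] gives quasi-regularity, and hence the process $\Xi$, under two further conditions. The first is that the local density functions are bounded, which holds because they are dominated by the $\rho^n$. The second is that $\operatorname{Var}\xi([-r,r])/(E\,\xi([-r,r]))^2$ decays polynomially. The density bound for $\xi_k$ and Minkowski's inequality give $\|\xi([-r,r])-2r\|_{L^2(\mu)}=O(\sqrt r)$, which suffices.

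### 5.2 Condition (SIN)

We first work under $\mathbb P_\mu$. By (F1) and (3.2), only finitely many jumps start or end in a bounded interval in bounded time. Apply Lemma 4.1 with $g=\arctan$ and a countable dense family of $\varphi$. It shows that the restriction of $\Xi$ to a bounded open interval is constant between these jumps.

The compensator in (F1) has a density in $y$, so no jump lands on an occupied site. Thus $\Xi_t$ and $\Xi_{t-}$ never have multiple points.

Follow each point of $\Xi_0$ through its jumps. Its total jump rate is at most $2K^2$, so this defines a step function $X^j$ on $[0,\infty)$. No two of these functions jump together.

By reversibility, each point present at a rational time can likewise be followed back to time 0. Each point of $\Xi_t$ stays in place until some later rational time. Hence $\Xi_t=\sum_j\delta_{X^j_t}$ for all $t$.

Let $\Gamma\subset W_{\rm SIN}$ be the Borel set of paths with the properties just established. We have $\mathbb P_\mu(\Gamma)=1$, and $\Gamma$ is stable under time shifts. Let $\tau$ be the hitting time of a compact subset of $\{\xi:\mathbb P_\xi(\Gamma)<1\}$. The strong Markov property gives
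$$\mathbb E_\mu\big[1-\mathbb P_{\Xi_\tau}(\Gamma);\ \tau<\infty\big]=0,$$
so $\tau=\infty$ a.s. By (F2), $\mathbb P_\xi(\Gamma)=1$ for quasi-every $\xi$. This proves (SIN).

### 5.3 Condition (IFC)

By (3.2), only the atoms of $N^1,\dots,N^m$ with $r\le K^2e^{-|u|}$ can move the first $m$ particles. There are finitely many such atoms in bounded time. Given $\mathbf X^{m*}$, the first $m$ equations are therefore solved uniquely by examining these atoms in chronological order. The result is a Borel non-anticipating function of the data. It equals $(X^1,\dots,X^m)$, so it also satisfies any state-space constraint imposed on $\mathbf X$.

This proves (IFC) and completes the proof of Theorem 3.2. ∎
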